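\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\hbar}
\newcommand{\1}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}{\operatorname{av}_\omega}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
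\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\gamma^{\circ}}
\allowdisplaybreaks

\title[Absence of pairing in HFB theory]{Closed shells and absence of pairing in the Hartree--Fock--Bogoliubov theory of neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ground states of the Hartree--Fock--Bogoliubov (HFB) theory of pseudo-relativistic gravitating fermions have been expected to contain Cooper pairs. We prove that this expectation fails for arbitrarily large stars. For every subcritical value of $\kappa N^{2/3}$, where $\kappa$ is the gravitational coupling, and for every number of spin states, there are infinitely many particle numbers $N$ at which all HFB minimizers are unpaired. At these magic numbers the minimizers are spherically symmetric Slater determinants made of closed shells.
\end{abstract}

\maketitle
\tableofcontents

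\section{Introduction and main results}

A star of $N$ fermions with kinetic energy $T=\sqrt{-\Delta+m^2}-m$ and pair interaction $-\kappa/|x-y|$ is stable as long as $\kappa N^{2/3}$ stays below a critical value. This was discovered by Chandrasekhar \cite{Ch} and derived from the many-body problem by Lieb and Yau \cite{LY}. Because the force is attractive, the natural mean-field model is the Hartree--Fock--Bogoliubov (HFB) theory \cite{BLS}, which extends the Hartree--Fock (HF) theory by allowing Cooper pairs. Lenzmann and Lewin \cite{LL} proved that HFB minimizers exist below the critical mass. Chen, Guo, Nam and Ou Yang treated the critical mass \cite{CGNO1} and the Yukawa interaction \cite{CGNO2}.

These works leave open whether the minimizers are actually paired. Lenzmann and Lewin pose it as an important open question to show that they are, at least when $\kappa$ is not too small compared with $N^{-2/3}$. The question is repeated by Lewin and Paul \cite{LP}, who found pairing in all their numerical experiments on the non-relativistic gravitational model. In translation-invariant BCS theory, an arbitrarily weak attraction does produce pairing \cite{FHNS}. Here we show that for stars the answer is negative, however close $\kappa N^{2/3}$ is to its critical value.

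\subsection{Hartree--Fock--Bogoliubov theory}
An HFB state is a pair $(\gamma,\alpha)$ of operators on $L^2(\R^3;\mathbb C^q)$ such that
\[
\gamma^*=\gamma,\qquad \alpha^T=-\alpha,\qquad
0\le\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix}\le1,\qquad \Tr\big((1+T)\gamma\big)<\infty .
\]
It is \emph{paired} if $\alpha\ne0$. We write $\rho_\gamma$ for the density of $\gamma$, and
\[
D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad D(f)=D(f,f),\qquad \Ex(A)=\iint\frac{|A(x,y)|^2}{|x-y|}\,dx\,dy .
\]
The HFB minimization problem is
\begin{equation}\label{HFB}
I_\kappa(\lambda)=\inf\Big\{\Tr(T\gamma)-\frac\kappa2\big(D(\rho_\gamma)-\Ex(\gamma)+\Ex(\alpha)\big):\ \Tr\gamma=\lambda\Big\}.
\end{equation}
We use the following facts from \cite{LL}. For $m>0$ and $0<\kappa<4/\pi$ there is a critical mass $\lambda^{\rm HFB}(\kappa)$ such that, for $0<\lambda<\lambda^{\rm HFB}(\kappa)$, the infimum $I_\kappa(\lambda)\ge-m\lambda$ is attained and is continuous and non-increasing in $\lambda$. Moreover $\kappa\,\lambda^{\rm HFB}(\kappa)^{2/3}$ converges, as $\kappa\to0$, to the critical constant $\tau_*=\tau_*(q)$ of the Chandrasekhar theory.

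In the physical case $q=2$, Bach, Fr\"ohlich and Jonsson \cite{BFJ} proved that minimizers satisfy $\gamma=\gamma'\otimes1_{\mathbb C^2}$ and $\alpha\alpha^*=\gamma(1-\gamma)$. Pairing is therefore automatic unless $\lambda$ is an even integer, and the open question concerns the even integers.

\subsection{Absence of pairing}
Our main result is the following.

\begin{thm}[Magic numbers]\label{main}
Let $q\ge1$, $m>0$ and $0<\tau<\tau_*$. There is a constant $C$ such that for every sufficiently large $\lambda_0$ one can find an integer $N$ with
\[
|N-\lambda_0|\le\lambda_0^{2/3}(\log\lambda_0)^C
\]
for which, with $\kappa=\tau N^{-2/3}$, every minimizer $(\gamma,\alpha)$ of $I_\kappa(N)$ has the following properties.
\begin{enumerate}
\item[$(i)$] $\alpha=0$, and $\gamma$ is a projection of rank $N$.
\item[$(ii)$] After a translation, $\gamma$ commutes with all rotations of $\R^3$ and with all unitaries of $\mathbb C^q$.
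\item[$(iii)$] There is $\mu<0$ such that $\gamma=\1(H_\gamma<\mu)$ and $|H_\gamma-\mu|\ge mN^{-0.85}$, where $H_\gamma=T-\kappa\rho_\gamma*|x|^{-1}+\kappa\gamma(x,y)/|x-y|$.
\end{enumerate}
\end{thm}

For these $N$ the HFB and HF energies coincide. In particular, all minimizers of the unrestricted HF problem are spherically symmetric as well.

\begin{remark}
The theorem does not decide whether there is pairing at the remaining even integers, and it gives no explicit value of $N$. It concerns the Newtonian interaction, whose scaling is used in the proof.
\end{remark}

That pairing may disappear at a closed shell is familiar in nuclear physics \cite{RS}; see \cite{FTS} for a recent example on the sphere. The closest rigorous result known to us is that of Griesemer and Hantsch \cite{GH} on closed-shell HF ions. There the interaction is repulsive, $N$ is fixed, and a large nuclear charge creates the shells. In our problem the shells come from the self-consistent field alone.

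Let us explain the idea of the proof. Put $\h=\lambda_0^{-1/3}$. The mean spacing of the eigenvalues of $H_\gamma$ is $\h^3$, which is also the size of the interaction between two particles. In a spherical field the eigenvalues form shells with spacing $\h^2$, enough to suppress pairing. However, deforming a single shell also changes the field by $\h^2$. Spherical symmetry is thus not a perturbative property, and it has to be proved without knowing the eigenvalues to that accuracy. We proceed in three steps.

First, we let the system choose $N$, by minimizing the energy per particle plus a weak quadratic penalty in the particle number. This bounds the number of eigenvalues near the Fermi energy. Second, we compare the minimizer with spherical competitors, obtained by averaging the non-radial part of its potential over great circles. A strict inequality for the Chandrasekhar minimizer, Lemma \ref{stab}$(iii)$, shows that they win on average unless that part vanishes. Third, this comparison requires the Fermi energy to stay away from the shells whose classical orbits are closed or nearly radial. We arrange this by moving the center of the penalty.

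Several ingredients are borrowed. The choice of $N$ is modelled on Strutinsky's shell correction \cite{Str}, and the description of shells as lattice points near a curve appears for atoms in \cite{CFS}. We also use the Berezin--Lieb inequalities \cite{Lieb}, the operator inequality \eqref{Q2} from \cite{BBHS}, density estimates in the spirit of \cite{FLLS}, Morawetz multipliers \cite{PV}, and the non-recurrence argument of \cite{DG}. Weyl laws related to Proposition \ref{weyl}$(i)$ can be found in \cite{CL,DL}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} collects properties of the Chandrasekhar minimizer and of its mean-field operator. The particle number is chosen in Section \ref{s3}. In Section \ref{s4} we study the shells near the Fermi energy, and in Section \ref{s5} we prove Theorem \ref{main}. The linear semiclassical estimates are proved in the appendices.

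\section{Preliminary results}\label{s2}

\subsection{Scaling and notation}
We fix $q$ and $\tau$, take $m=1$, and rescale lengths by $\h=\lambda_0^{-1/3}$. Thus from now on
\[
p=-i\h\nabla,\qquad K=\sqrt{1+p^2},\qquad T=K-1,\qquad \tr=\h^3\Tr .
\]
If $n=\tr\gamma$ and $\kappa=\tau(\Tr\gamma)^{-2/3}$, the coupling in \eqref{HFB} becomes $\tau n^{-2/3}\h^3$. We put $\|A\|_{(1)}=\tr|A|$, $\|A\|_{(2)}^2=\tr A^*A$, $\|f\|_\Lip=\|f\|_\infty+\|\nabla f\|_\infty$ and $r=|x|$.

We write $A\lesssim B$ for $A\le CB$, and $A\prec B$ for $A\le|\log\h|^CB$. The letters $c,\eta$ denote small positive constants, and $o(1)$ refers to $\h\to0$. We use the scales
\[
\Lambda_j=\exp\big(|\log\h|^{j/6}\big),\qquad j=1,\dots,5 .
\]
Each is $\h^{-o(1)}$ and dominates all powers of $|\log\h|$ and of the preceding ones.

The \emph{sector} $l$ is the subspace of angular momentum $l$. A \emph{level} of a rotation-invariant operator in this sector is an eigenvalue of the corresponding radial operator. Each level carries a \emph{shell} of $q(2l+1)$ states.

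We freely use the inequalities of Hardy and Kato, $\||x-y|^{-1}K^{-1}\|\lesssim\h^{-1}$ and $|x-y|^{-1}\lesssim\h^{-1}K$, Calder\'on's estimate $\|[K,f]\|\lesssim\h\|\nabla f\|_\infty$, and Daubechies' inequality \cite{Dau}, $\int(\h^3\rho_\gamma)^{4/3}\lesssim\tr K\gamma$ for $0\le\gamma\le1$.

\subsection{The Chandrasekhar minimizer}
Let $\varrho(t)=\frac q{6\pi^2}(t_+(t_++2))^{3/2}$, let $j'$ be the inverse of $\varrho$ on $[0,\infty)$ with $j(0)=0$, and let $\cU(\rho)=\frac\tau2D(\rho)$. By \cite{LY}, the problem
\[
e_0=\inf\Big\{\int j(\rho)-\cU(\rho):\ \rho\ge0,\ \int\rho=1\Big\}
\]
has a minimizer $\rho_0$, unique up to translations. It is radially decreasing, its support is a ball $B_R$, and
\[
\rho_0=\varrho(u),\qquad u=V_0+\mu_0,\qquad V_0=\tau\rho_0*|x|^{-1},\qquad \mu_0<0 .
\]
Hence $u\in C^3(\R^3)$, and $u$ is analytic inside $B_R$. We abbreviate $\varrho'=\varrho'(u)$, $U=1+u$ and $\cU_0=\cU(\rho_0)$.

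For $n=\int\rho$ define $\Psi(\rho)=n^{-2/3}\cU(\rho)+e_0n-\frac{\cU_0}{45}(n-1)^2$. By scaling,
\begin{equation}\label{scal}
\int j(\rho)-\Psi(\rho)\ge\frac{\cU_0}{45}(n-1)^2,
\end{equation}
with equality exactly for the translates of $\rho_0(n^{-1/3}\,\cdot)$. With $\|\sigma\|_*^2=D(\sigma)+(\int\sigma)^2$ we therefore have
\begin{gather*}
\Psi(\rho_0+\sigma)=\Psi(\rho_0)+\int u\sigma+\cB(\sigma)+O(\|\sigma\|_*^3),\\
\cB(\sigma)=\cU(\sigma)-\frac23\int\sigma\int V_0\sigma+\frac8{15}\,\cU_0\Big(\int\sigma\Big)^2 .
\end{gather*}
The derivative of $\cB$ at $\sigma$ is a potential $\cB'\sigma=\tau\sigma*|x|^{-1}+c_1V_0+c_2$, where $c_1,c_2$ are linear in $\sigma$. Put $\fq(\phi)=\|\nabla\phi\|_2^2-4\pi\tau\int\varrho'\phi^2$.

For $\omega\in\mathbb S^2$, let $\phi_\omega$ be the \emph{radial} function whose value at radius $r$ is the mean of $\phi$ over the circle $\{|x|=r,\ x\perp\omega\}$. The mean over $\omega$ is denoted by $\av$.

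\begin{lemma}\label{stab}
$(i)$ We have $\cB(\sigma)\asymp\|\sigma\|_*^2$. For $\psi\in\dot H^1$,
\[
\int\psi\sigma-\cB(\sigma)\le\cB^*(\psi):=\frac1{8\pi\tau}\big(\|\nabla\psi\|_2^2+15\|\psi/r\|_2^2\big).
\]
$(ii)$ If $D(\sigma,\nabla\rho_0)=0$, then $\frac12\int\varrho'(\cB'\sigma)^2\le(1-c)\cB(\sigma)$.

\noindent$(iii)$ If $\phi\in\dot H^1$ has zero spherical means and is orthogonal in $\dot H^1$ to the functions $\partial_iV_0$, then
\[
\fq(\phi)-\av\big(\fq(\phi_\omega)+15\|\phi_\omega/r\|_2^2\big)\ge c\|\nabla\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
$(i)$ Write $\sigma=\sigma'+t\rho_0$ with $D(\sigma',\rho_0)=0$. Completing the square in $\int\sigma$ gives $\cB(\sigma)\ge\cU(\sigma')+\frac16\cU(t\rho_0)$ and the equivalence of norms. By duality,
\[
8\pi\tau\Big(\int\psi\sigma-\cB(\sigma)\Big)\le\|\nabla\psi\|_2^2+5\,\frac{\langle\nabla V_0,\nabla\psi\rangle^2}{\|\nabla V_0\|_2^2}.
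\]
As $\rho_0$ decreases, $-r^2\Delta V_0\le3\tau r^{-1}\int_{B_r}\rho_0\le3V_0$. Hence $\|r\Delta V_0\|_2^2\le3\|\nabla V_0\|_2^2$, and the last term is at most $15\|\psi/r\|_2^2$.

$(iii)$ Let $\fq_L$ be the radial form induced by $\fq$ on spherical harmonics of degree $L$. The function $-u'>0$ is a zero mode of $\fq_1$. So $\fq_1\ge0$ and its kernel is spanned by $u'$. If $\phi=f(r)Y_L$, then $\phi_\omega=P_L(0)Y_L(\omega)f$ by the Funk--Hecke formula, where $P_L$ is the Legendre polynomial. The form in $(iii)$ is thus diagonal in spherical harmonics, and in degree $L$ it equals
\[
\big(1-P_L(0)^2\big)\fq_1(f)+\big(L(L+1)-2-13P_L(0)^2\big)\|f/r\|_2^2 .
\]
For $L\ge2$ we have $P_L(0)^2\le\frac14$, so the second coefficient is at least $L(L+1)-\frac{21}4\gtrsim L^2$. Since $\varrho'\lesssim r^{-2}$, coercivity follows. For $L=1$ the form is $\fq_1$, which is coercive off its kernel by compactness.

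$(ii)$ The map $\sigma\mapsto\varrho'\cB'\sigma$ is compact and self-adjoint for the scalar product $\cB$. The second variation of \eqref{scal} gives
\begin{equation}\label{hess}
\frac12\int\frac{\sigma^2}{\varrho'}-\cB(\sigma)\ge\frac{\cU_0}{45}\Big(\int\sigma\Big)^2 .
\end{equation}
So the eigenvalues are at most $1$. An eigenvector with eigenvalue $1$ satisfies $\int\sigma=0$, $\sigma=\varrho'v$ and $-\Delta v=4\pi\tau\varrho'v$. By the proof of $(iii)$, its non-radial part is a combination of the $\partial_i\rho_0$.

It remains to exclude a radial $v\ne0$. This is the known radial stability of white dwarfs \cite{LZ}; we give a short argument of the type used in \cite{FL}. Such a $v$ is a radial Neumann eigenfunction of $-\Delta v=E\,4\pi\tau\varrho'v$ in $B_R$, with $E=1$. An eigenvalue $E\in(0,1)$ would contradict \eqref{hess}. By Sturm's theorem, $v$ changes sign exactly once. The function $f=u+x\cdot\nabla u$ satisfies the Neumann condition, and
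\[
(-\Delta-4\pi\tau\varrho')f=4\pi\tau\big(3\varrho(u)-u\varrho'\big)=4\pi\tau\varrho'\frac u{1+u}.
\]
Thus $\varrho'v$ is orthogonal both to $1$ and to the strictly monotone function $u/(1+u)$. This is impossible.
\end{proof}

We next describe the classical orbits at the Fermi energy. Let $W=U^2-1$ in a neighborhood of $\overline{B_R}$, continued outside as a negative radial $C^3$ function that is constant at infinity. Put $W_\xi=W-\xi^2/r^2$ and
\[
\Theta(\xi)=\frac1\pi\int_{W_\xi>0}\frac{\xi\,dr}{r^2\sqrt{W_\xi}},\qquad \cT(\xi)=\frac1\pi\int_{W_\xi>0}\frac{U\,dr}{\sqrt{W_\xi}} .
\]
An orbit of angular momentum $\xi$ has radial period $2\pi\cT$, during which it turns by the angle $2\pi\Theta$.

\begin{lemma}\label{orb}
The function $r^2W$ has one critical point $r_*$ in $(0,R]$, a nondegenerate maximum with value $\xi_*^2$. For $0<\xi<\xi_*$ there are $0<r_-<r_+<R$, with $r_-\asymp\xi$, such that
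\begin{equation}\label{fact}
r^2W_\xi=(r^2-r_-^2)(r_+^2-r^2)A_\xi(r^2),\qquad A_\xi\asymp1\ \text{ near }[0,R^2].
\end{equation}
The functions $\cT,\Theta$ are Lipschitz, $\cT\asymp1$ and $\Theta-\frac12\asymp\xi$. There is $J\ge1$ such that $[0,\xi_*]$ is a finite union of intervals on which $\Theta$ is monotone and $|\Theta(\xi)-\Theta(\xi')|\gtrsim|\xi-\xi'|^J$.
\end{lemma}

\begin{proof}
On $(0,R)$ the function $r^2W$ is the product of $ru$ and $r(u+2)$, which are positive with negative second derivatives. This gives the first assertion. Use the variable $z=r^2$ and put $z_\pm=r_\pm^2$. Then $-A_\xi(z)$ is the second divided difference of $zW$ at $z_-,z_+,z$, and \eqref{fact} follows. Since $A_\xi(0)=\xi^2/(z_-z_+)$,
\[
\Theta(\xi)=\frac12+\frac\xi{2\pi}\int_{z_-}^{z_+}\frac{A_\xi(z)^{-1/2}-A_\xi(0)^{-1/2}}{z\sqrt{(z-z_-)(z_+-z)}}\,dz .
\]
The quotient $(A_\xi(0)-A_\xi(z))/z$ is the second divided difference of $W$ at $z_-,z_+,z$. It is positive, because $du/dz=-\frac\tau2r^{-3}\int_{B_r}\rho_0$ increases and hence $d^2W/dz^2>0$. So the integral is positive, and it is $C^1$ in $\xi$ near $0$. In particular $\Theta'(0)>0$.

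For $0<\xi\le\xi_*$ the integral is an analytic symmetric function of $z_\pm$, hence analytic in $\xi$. The last assertion follows, as $\Theta$ is not constant. The function $\cT$ is treated by the same substitution.
\end{proof}

\subsection{The mean-field operator of the Chandrasekhar minimizer}
Let
\[
H_0=T-u,\qquad P_0=\1(H_0<0),\qquad \Pi'=\1(H_0\le1),\qquad \|\psi\|_\sharp=\|\psi\|_2+\h^{-1}\|H_0\psi\|_2 .
\]
The next two propositions are proved in Appendices \ref{appA} and \ref{appB}.

\begin{prop}\label{quasi}
For $\psi\in H^1$, fixed $R'>R$ and all $d>0$,
\begin{gather}
\|K(1-\Pi')\psi\|_2+\|\1_{r\ge R'}\psi\|_2+\|(p^2-W)\Pi'\psi\|_2+\h^2\|\Pi'\psi\|_\infty\lesssim\h\|\psi\|_\sharp,\label{q1}\\
\int_{r\le d}|\psi|^2\lesssim d\,\|\psi\|_\sharp^2,\qquad\int\frac{|\psi|^2}r\prec\|\psi\|_\sharp^2,\label{q2}\\
\sup_y\int\frac{|\psi(x)|^2}{|x-y|}\,dx\lesssim\h^{-0.455}\|\psi\|_\sharp^2 .\label{q3}
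\end{gather}
In each sector, $H_0$ has $O(\h^{-1})$ levels below $c$, and $\prec t/\h$ levels in $[-t,t]$ for $\h\le t\le c$. If $\h(l+1)\le\xi_*$, the sector $l$ has a level $\eps$ with $|\eps|\prec\h$.
\end{prop}

For a self-adjoint operator $H$ with $P=\1(H<0)$, define
\begin{equation}\label{R}
\cR_H(Y)=\tr(H-Y)_--\tr H_--\tr PY=\int_0^1\tr Y\big(\1(H-\theta Y<0)-P\big)\,d\theta .
\end{equation}
Equivalently, $\cR_H(Y)=\max_{0\le\gamma\le1}\tr(Y-H)(\gamma-P)$.

\begin{prop}\label{weyl}
$(i)$ If $\|\phi\|_\Lip\lesssim1$ and $\h\le t\lesssim1$, then
\[
\h^3\rho_{\1(|H_0-\phi|\le t)}\lesssim t,\qquad
\big|\h^3\rho_{\1(H_0-\phi<0)}-\varrho(u+\phi)\big|\lesssim\frac{\h|\log\h|}{|u+\phi|+\h}
\]
pointwise. If $\|\phi\|_\Lip\le c$, the last difference has $L^1$ norm $\prec\h$.

\noindent$(ii)$ If $\|\phi\|_\Lip\le w$ and $\h\le w\le c$, then $\cR_{H_0}(\phi)=\frac12\int\varrho'\phi^2+O(w^{2+\eta})$.
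\end{prop}

\subsection{Excitations of a Fermi sea}\label{s24}
Let $H$ be self-adjoint with $\|(H-H_0)K^{-1}\|=o(1)$. We set
\[
P=\1(H<0),\quad \Pi^\infty=\1(H>|\mu_0|/2),\quad \Pi_t=\1(|H|\le t)(1-\Pi^\infty),\quad \cN(t)=\tr\Pi_t .
\]
For $H=H_0$ we have $\cN(t)\lesssim t$ when $t\ge\h$, by Proposition \ref{weyl} and the localization estimate \eqref{loc}.

For an HFB state let $Q=\gamma-P$ and $Q^{\rm d}=P^\perp QP^\perp-PQP$. From $\gamma^2+\alpha\alpha^*\le\gamma$ we get
\begin{equation}\label{Q2}
Q^2+\alpha\alpha^*\le Q^{\rm d},\qquad\fe(\gamma):=\tr HQ=\tr|H|Q^{\rm d},\qquad\tr Q^{\rm d}\le\cN(t)+\fe(\gamma)/t
\end{equation}
for small $t>0$.

\begin{lemma}\label{exc}
Let $w>0$ be small. Suppose that $\cN(t)\lesssim t$ for $t\ge w$, and that $\fe(\gamma)\lesssim w^2$. Put $w_j=2^jw$, $\Pi^{(0)}=\Pi_w$ and $\Pi^{(j)}=\Pi_{w_j}-\Pi_{w_{j-1}}$ for $j\ge1$. Let $j_*\lesssim|\log w|$ be the number of nonzero $\Pi^{(j)}$. Then
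\begin{gather}
\tr K(Q^2+\alpha\alpha^*)\lesssim w,\qquad\|K^{1/2}QK^{1/2}\|_{(1)}\lesssim j_*w,\label{e1}\\
|\tr\chi Q|\lesssim w\sum_{\Pi^{(j)}\ne0}w_j^{-1/2}\|\Pi_{w_j}\chi\Pi_{w_j}\|_{(2)}+w\|\chi(1-\Pi^\infty)\|_{(2)}+w^{5/3}\|\chi\|_6\label{e2}
\end{gather}
for every function $\chi$. If $H=H_0$ and $w\ge\h$, then $\h^3\rho_Q=\sigma^{(1)}+\sigma^{(2)}$, where $\sigma^{(2)}=\h^3\rho_{\Pi^\infty\gamma\Pi^\infty}$ and
\begin{equation}\label{e3}
\|\sigma^{(1)}\|_1+\|\sigma^{(1)}\|_2\lesssim j_*w,\qquad\|\sigma^{(2)}\|_1+\|\sigma^{(2)}\|_{4/3}^{4/3}\lesssim w^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Q2}, which also gives
\[
\|\Pi^{(j)}Q\|_{(2)}^2\lesssim w^2/w_j,\qquad\|K^{1/2}\Pi^\infty Q\|_{(2)}^2+\tr K\Pi^\infty\gamma\Pi^\infty\lesssim w^2 .
\]
Decompose $Q$ into the blocks $\Pi^{(j)}Q\Pi_{w_j}$, the blocks $\Pi_{w_{j-1}}Q\Pi^{(j)}$ for $j\ge1$, the block $\Pi^\infty Q(1-\Pi^\infty)$ and its adjoint, and $\Pi^\infty\gamma\Pi^\infty$. Daubechies' inequality gives the bounds on $\sigma^{(2)}$, and hence $\|\sigma^{(2)}\|_{6/5}\lesssim w^{5/3}$. To the other blocks we apply the Cauchy--Schwarz inequality. For the $L^2$ bound in \eqref{e3} we use $\|\chi\Pi_t\|_{(2)}^2\lesssim t\|\chi\|_2^2$, from Proposition \ref{weyl}.
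\end{proof}

Suppose that $\cN(t')\lesssim t'$ for $t'\ge t$, that $j_*\lesssim|\log\h|$ for $w\ge t$, and that $\pm Y\le tK$. The state $\gamma=\1(H-Y<0)$ satisfies $\fe(\gamma)\le\tr YQ$. Applying \eqref{e1} with $w^2=t^2+\fe(\gamma)$ gives
\begin{equation}\label{e4}
\fe(\gamma)\prec t^2,\qquad\|K^{1/2}QK^{1/2}\|_{(1)}\prec t .
\end{equation}

\section{Choice of the particle number}\label{s3}

For a parameter $s\in[0,\h]$, to be fixed in Lemma \ref{avoid}, define
\[
\cF_s(\gamma,\alpha)=\tr T\gamma-\frac{\tau\h^6}{2n^{2/3}}\big(D(\rho_\gamma)-\Ex(\gamma)+\Ex(\alpha)\big)-e_0n+\frac{\cU_0}{45}(n-1-s)^2
\]
on HFB states with $n=\tr\gamma\in[\frac12,2]$. In the subcritical region $I_\kappa(\lambda)$ is monotone and continuous in each variable (it is concave in $\kappa$), hence jointly continuous. So $\cF_s$ has a minimizer for small $\h$.

Let $N$ be the particle number of such a minimizer. Then every minimizer of $I_{\tau N^{-2/3}}(N)$ minimizes $\cF_s$. \emph{It therefore suffices to prove, for one $s$, that every minimizer of $\cF_s$ satisfies $|n-1|\prec\h$ and $(i)$--$(iii)$ of Theorem \ref{main}.}

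Let $\delta\rho=\h^3\rho_{P_0}-\rho_0$. This function is radial. By Proposition \ref{weyl} it is $\prec\h$ in $L^1$, and pointwise near the origin. By Newton's theorem, $\|\delta\rho\|_*+\|\cB'\delta\rho\|_\Lip\prec\h$. Lemma \ref{stab}$(ii)$ shows that the linear system
\[
\sigma_s=\delta\rho+\varrho'\phi_s,\qquad\phi_s=\cB'\sigma_s+\tfrac2{45}\cU_0s
\]
has a unique radial solution, and that $\|\sigma_s\|_*+\|\phi_s\|_\Lip\prec\h$. The classical analogue of $\cF_s$ is minimized by $\rho_0((1+s)^{-1/3}\cdot)$. Differentiating its Euler--Lagrange equation in $s$, we find
\begin{equation}\label{phis}
\phi_s=\phi_0-\tfrac s3\,x\cdot\nabla u .
\end{equation}

\begin{prop}\label{apriori}
Every minimizer of $\cF_s$ can be translated so that $\sigma=\h^3\rho_\gamma-\rho_0$ satisfies
\[
D(\sigma,\nabla\rho_0)=0,\qquad\tr H_0(\gamma-P_0)\prec\h^2,\qquad\|\sigma-\sigma_s\|_*\lesssim\h^{1+\eta}.
\]
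In particular $|n-1|\prec\h$.
\end{prop}

\begin{proof}
\emph{Step 1: convergence.} Since $\tau<\tau_*$, the bound $I_\kappa(\lambda)\ge-\lambda$ holds for a slightly larger coupling. Hence $\tr K\gamma\lesssim1$, and $\h^3\rho_\gamma$ is bounded in $L^1\cap L^{4/3}$. By Kato's inequality the exchange and pairing terms in $\cF_s$ are $O(\h^2)$.

Gaussian coherent states of width $\h^{1/2}$ give $\tr T\gamma\ge\int j(\tilde\rho)-O(\h^{1/2})$, where $\tilde\rho$ is the corresponding mollification of $\h^3\rho_\gamma$. Young's inequality gives $D(\tilde\rho-\h^3\rho_\gamma)=o(1)$. Also $\cF_s(P_0,0)=o(1)$ by Weyl's law. In view of \eqref{scal}, $n\to1$ and $\tilde\rho$ is a minimizing family for $e_0$.

The Chandrasekhar energy is negative and, by scaling, strictly subadditive in the mass. Concentration-compactness \cite{Lions} and uniqueness then give $\|\sigma\|_*\to0$ after a translation. We choose the translation that minimizes $D(\sigma)$, which gives the orthogonality. Convergence of the energy gives $\tr H_0Q\to0$, where $Q=\gamma-P_0$.

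\emph{Step 2: the rate.} Let $w^2=\tr H_0Q+\|\sigma\|_*^2+\h^2|\log\h|^C$, with $C$ large. By \eqref{e1} and Kato's inequality, $\h^6(\Ex(Q)+\Ex(\alpha))\lesssim\h^2w$ and $\h^6\Ex(P_0)\lesssim\h^2$. Expanding $\Psi$, we obtain
\[
\cF_s(\gamma,\alpha)=\text{const}+\tr(H_0-\phi_s)Q-\cB(\sigma-\sigma_s)+O(w^{5/2}).
\]
By \eqref{e3} and \eqref{e4}, the same expansion holds for the trial state $\1(H_0-\phi_s<0)$. Therefore
\begin{equation}\label{up}
\tr(H_0-\phi_s)Q+\cR_{H_0}(\phi_s)\le\cB(\sigma-\sigma_s)+Cw^{5/2}.
\end{equation}

Let $\psi=\cB'(\sigma-\sigma_s)$. Define $\tilde\psi$ by removing the frequencies above $w^{-\eta'}$ from the term $\tau(\sigma-\sigma_s)*|x|^{-1}$ of $\psi$. Then $\|\tilde\psi\|_\Lip\lesssim w^{1-2\eta'}$, $\|\psi-\tilde\psi\|_2\lesssim w^{1+\eta'}$ and $\|\psi-\tilde\psi\|_6\lesssim w$. The left side of \eqref{up} is at least $\tr\tilde\psi Q-\cR_{H_0}(\phi_s+\tilde\psi)+\cR_{H_0}(\phi_s)$. For small $\eta'$, Proposition \ref{weyl}$(ii)$ and \eqref{e3} show that this equals, up to $O(w^{2+\eta})$ with a smaller $\eta$,
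\[
\int\psi(\sigma-\sigma_s)-\frac12\int\varrho'\psi^2\ge(1+c)\cB(\sigma-\sigma_s).
\]
The last inequality is Lemma \ref{stab}$(ii)$. Thus $\|\sigma-\sigma_s\|_*^2\lesssim w^{2+\eta}$. Inserting this in \eqref{up} gives $w^2\lesssim\h^2|\log\h|^C+w^{2+\eta}$. Since $w\to0$, we conclude that $w\prec\h$.
\end{proof}

From now on $(\gamma,\alpha)$ is a minimizer of $\cF_s$, translated as above, and $g=\tau n^{-2/3}$. Let $\gs$ be the average of $\gamma$ over rotations, unitaries of $\mathbb C^q$ and complex conjugation. Define $H$ by requiring that the differential of $\cF_s(\cdot,0)$ at $\gs$ be $\tr(H\,\cdot)$. Then
\[
H=H_0-v+X,\qquad X(x,y)=g\h^3\frac{\gs(x,y)}{|x-y|},\qquad v=g\sigma^\circ*|x|^{-1}+c_1V_0+c_2,
\]
where $\sigma^\circ$ is the spherical mean of $\sigma$ and $|c_1|+|c_2|\prec\h$. The operator $H$ is real, rotation invariant and independent of spin. Up to an additive constant it is the HF operator of $\gs$.

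\begin{lemma}\label{Hreg}
We have $|v|\prec\h+\h^2r^{-1}$, $|v'|\prec\h r^{-1/2}+\h^2r^{-2}$ and $\|X\psi\|_2\prec\h^2\|\psi\|_\sharp$. Moreover
\begin{equation}\label{HH0}
\|(H-H_0)K^{-1}\|\prec\h,\qquad\|(H-H_0+\phi_s)K^{-1}\|\lesssim\h^{1+\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\delta\rho+\sigma^{(1)}+\sigma^{(2)}$ as in \eqref{e3}, with $w\prec\h$. Newton's theorem gives the bounds on $v$. By Proposition \ref{apriori}, $|v-\phi_s|\lesssim\h^{1+\eta}(1+r^{-1/2})$, which we use for $r\ge\h^\eta$. For smaller $r$ we integrate $|(v-\phi_s)'|\prec\h r^{-1/2}+\h^{3/2}r^{-5/4}$, where the $L^{4/3}$ bound on $\sigma^{(2)}$ was used. This gives $|v-\phi_s|\prec\h^{1+\eta/2}+\h^{3/2}r^{-1/4}$.

In $X$ we split $|x|^{-1}$ into $(1-e^{-|x|/\h})/|x|$ and $e^{-|x|/\h}/|x|$. The first function is positive definite and equals $\h^{-1}$ at the origin, so it contributes $O(\h^2)$ to $\|X\|$. Let $X_1$ be the other part. Since $\int|\gs(x,y)|^2dy\le\rho_{\gs}(x)$,
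\[
\|X_1\psi\|_2^2\lesssim\h^6\iint\rho_{\gs}(x)\frac{e^{-2|x-y|/\h}}{|x-y|^2}|\psi(y)|^2\,dx\,dy .
\]
Now $\h^3\rho_\gamma\le C+2\sigma^{(2)}$ and $\|\sigma^{(2)}\|_1\prec\h^2$. The constant contributes $O(\h^4\|\psi\|_2^2)$. For the other term, the $y$-integral is $O(\h^{-1}\|\psi\|_\sharp^2)$ by \eqref{q1} and Hardy's inequality, and it is also $O(\h^{-2}\|K\psi\|_2^2)$. So $\|X\psi\|_2\prec\h^2\|\psi\|_\sharp$ and $\|XK^{-1}\|\prec\h^{3/2}$. This proves \eqref{HH0} with a smaller $\eta$.
\end{proof}

By \eqref{HH0} and the min-max principle, the statements on levels in Proposition \ref{quasi} hold for $H$. Also $\|\psi\|_\sharp\prec\|\psi\|_2$ on the spectral subspaces $\{|H|\prec\h\}$. The notation of Section \ref{s24} now refers to this $H$.

\section{Shells near the Fermi energy}\label{s4}

We first compare the levels in neighboring sectors, with an error that is essentially of order $\h^2$.

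\begin{lemma}\label{step}
Let $\xi=\h(l+1)\le\xi_*-(2\Lambda_4)^{-1}$. Let $\eps,\tilde\eps$ be levels of $H$ in the sectors $l$ and $l+1$, with $|\eps|+|\tilde\eps|\prec\h$. Then
\[
\dist\Big(\cT(\xi)\frac{\tilde\eps-\eps}\h-\Theta(\xi),\,\Z\Big)\le\delta_l:=\Lambda_4^C\big(\h\xi^{-1/2}+\h^2\xi^{-2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $l$ exceeds any given power of $\Lambda_4$, since otherwise $\delta_l\ge1$ for suitable $C$. In this proof $O(\cdot)$ includes powers of $\Lambda_4$.

\emph{Step 1: reduction to a differential equation.} This step holds for all $\xi\lesssim1$. Let $\psi$ be a normalized eigenfunction for $\eps$. Let $\chi$ be a radial cutoff supported where $W_\xi\le-\Lambda_4^{-C}$, with $\chi'=O((r+\xi)^{-1})$. Testing the bound on $(p^2-W)\Pi'\psi$ in \eqref{q1} against $\chi^2\Pi'\psi$ and using \eqref{q2}, we find that the reduced radial part $y$ of $\Pi'\psi$ satisfies
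\begin{equation}\label{forb}
\int\chi^2\big(\h^2|y'|^2+|W_\xi||y|^2\big)dr=O(\h^2/\xi).
\end{equation}
Let $v_1(r)=v(\max(r,c\xi))$. By Lemma \ref{Hreg}, $|v_1|\prec\h$, $v_1'=O(\delta_l)$ and $|v-v_1|\prec(\h\xi^{1/2}+\h^2/r)\1_{r\le c\xi}$. Together with \eqref{forb}, \eqref{q1} and the bound on $X$, this gives
\[
(K-U-v_1-\eps)\psi=O(\h\delta_l)\quad\text{in }L^2 .
\]
Let $\chi_1(x)$ be a smooth radial cutoff to a small neighborhood of $\overline{B_R}$, and $\chi_2(p)$ a smooth radial cutoff to a large ball. Where either differs from $1$, the function $\psi$ is $O(\h)$ by ellipticity, so commutators with them cost $O(\h^2)$. We apply $\chi_1\chi_2K$ to the last equation. After these cutoffs we may use
\[
[K,v_1]=O(\h\delta_l),\qquad[K,U]=-i\h\nabla U\cdot p\,K^{-1}+O(\h^2),\qquad K^{-1}\psi=U^{-1}\psi+O(\h).
\]
The resulting first-order term $\h^2\nabla\log U\cdot\nabla$ is removed by a factor $U^{-1/2}$:
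\begin{equation}\label{KG}
\big(p^2-W-2U(v_1+\eps)\big)U^{-1/2}\chi_1\chi_2\psi=O(\h\delta_l)\quad\text{in }L^2 .
\end{equation}
From now on $y$ is the real reduced radial part of $U^{-1/2}\chi_1\chi_2\psi$, and $\tilde y$ is its analogue for $\tilde\eps$. They have norms $\asymp1$, and they satisfy \eqref{forb} and $\int_0^dy^2\prec d$ for $d\ge\h$. With
\[
\mathsf g=2U\frac{\tilde\eps-\eps}\h-\frac{2\xi}{r^2},\qquad\mathsf W=W_\xi+U(2v_1+\eps+\tilde\eps),
\]
equation \eqref{KG} says that $\h^2y''+(\mathsf W-\frac\h2\mathsf g)y$ and $\h^2\tilde y''+(\mathsf W+\frac\h2\mathsf g)\tilde y$ are $O(\h\delta_l)$ in $L^2$.

\emph{Step 2: an identity for the product.} Put $\mathsf m=y\tilde y$, $\mathsf b=\h(y'\tilde y-y\tilde y')$ and $\mathsf a=\h^2y'\tilde y'+\mathsf W\mathsf m$. Then
\begin{equation}\label{sys}
\mathsf b'=\mathsf g\mathsf m,\qquad\mathsf a'=\mathsf W'\mathsf m-\tfrac12\mathsf g\mathsf b,\qquad\mathsf a=2\mathsf W\mathsf m+\tfrac12\h^2\mathsf m'',
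\end{equation}
with $L^1$ errors $O(\delta_l)$ in the first two equations and $O(\h\delta_l)$ in the third.

Let $F,G$ have compact support in $\{r\gtrsim\xi\}$. Assume that $G=O(1)$, and that $F^{(k)}=O(r^{-k})$ for $k\le2$, and also for $k=3$ on $\{r\le R/2\}$. From $\int(F\mathsf a-G\mathsf b)'=0$ we get
\begin{equation}\label{vir}
\int\big(2F'W_\xi+FW_\xi'-\mathsf gG\big)\mathsf m-\int\big(G'+\tfrac12\mathsf gF\big)\mathsf b=O(\delta_l).
\end{equation}
Indeed, $\mathsf W-W_\xi=O(\h)$ has derivative $O(\delta_l)$, and $\int_0^d|\mathsf m|\prec d$. In $\h^2\int F'\mathsf m''$ we integrate by parts twice near the origin, at the cost $O(\h^2\xi^{-2})$, and once elsewhere, at the cost $O(\h)$.

Let $\Phi(r)=\int_{r_-}^r\mathsf g/(2\sqrt{W_\xi})$, so that $\Phi_+:=\Phi(r_+)=\pi(\cT(\tilde\eps-\eps)/\h-\Theta)$. Both brackets in \eqref{vir} vanish for
\[
(F,G)=\big(W_\xi^{-1/2}\sin\Phi,\ \cos\Phi\big).
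\]
By \eqref{fact}, $\Phi$ and $\sqrt{W_\xi}$ are $\sqrt{r-r_-}$ times functions as regular as $A_\xi$. So this pair extends across $r_-$ down to $r_-(1-\Lambda_4^{-1})$, with the required bounds. Likewise, the pair with $\Phi-\Phi_+$ in place of $\Phi$ extends across $r_+$ up to $r_+(1+\Lambda_4^{-1})$. By \eqref{forb}, cutting them off in the forbidden regions costs $O(\h^2\xi^{-2})$.

Let $\zeta$ pass from $1$ to $0$ in the middle third of $(r_-,r_+)$. Multiply the two pairs by $\zeta$ and $1-\zeta$, respectively. Then \eqref{vir} gives
\[
\operatorname{Im}I=O(\delta_l),\quad\operatorname{Im}(e^{-i\Phi_+}I)=O(\delta_l),\qquad I=\int\zeta'\big(2\sqrt{W_\xi}\,\mathsf m-i\mathsf b\big)e^{i\Phi}.
\]
Hence $|I\sin\Phi_+|=O(\delta_l)$.

\emph{Step 3: $|I|\ge\Lambda_4^{-C}$.} By \eqref{sys} and one integration by parts, $(\mathsf aW_\xi^{-1/2}-i\mathsf b)e^{i\Phi}$ is constant on the middle third up to $O(\delta_l)$, and this constant is $-I+O(\delta_l)$. Its squared modulus is $E\tilde E+O(\h)$, where $E=(W_\xi y^2+\h^2y'^2)W_\xi^{-1/2}$ and $\tilde E$ is defined likewise. The same computation with $\tilde y=y$ shows that $E$ is constant there up to $O(\delta_l)$.

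Take a bump $\beta\ge0$ in the middle third with $\int_{r_-}^{r_+}(1-\beta)W_\xi^{-1/2}=0$. Then $F=\frac12W_\xi^{-1/2}\int_{r_-}^r(1-\beta)W_\xi^{-1/2}$ is regular at both turning points, and $2F'W_\xi+FW_\xi'=1-\beta$. The identity \eqref{vir} for $\tilde y=y$ and $G=0$ gives $\int(1-\beta)y^2=O(\delta_l+l^{-1})$. So $E\ge\Lambda_4^{-C}$, and the same holds for $\tilde E$.
\end{proof}

\begin{lemma}\label{avoid}
There is $s\in[0,\h]$ such that the following holds for every minimizer of $\cF_s$.
\begin{enumerate}
\item[$(i)$] In the sectors $l\le\h^{-0.49}$ we have $|H|\ge\h^{1.1}$.
\item[$(ii)$] Let $1\le k\le\Lambda_1$ and $0<t\le\h$. The number of $l$ with $\h l\le\xi_*-\Lambda_4^{-1}$ such that both sectors $l$ and $l+k$ have a level in $[-t,t]$ is at most $\Lambda_1^C\,t\h^{-2}\big((t/\h)^{1/J}+\h^c\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_l$ be a level closest to $0$ in the sector $l$, and put $\nu_l=\cT(\h l)\eps_l/\h$. By Lemmas \ref{orb} and \ref{step},
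\begin{equation}\label{nu}
\nu_{l+k}-\nu_l\equiv k\Theta(\h l)+O(k^2\delta_l)\pmod 1 .
\end{equation}
For each $k$, split $[\h^{0.51},\xi_*-\Lambda_4^{-1}]$ into $O(k)$ \emph{branches}, on which $k\Theta$ is monotone and does not cross $\frac12\Z$. Let $a(\xi)=\dist(k\Theta(\xi),\Z)$. On a branch, $\{a\le y\}$ is an interval of length $O(y^{1/J})$. We call $\{a\le\h^{1-1/(4J)}\}$ the \emph{core} of the branch. It contains $O(\h^{3/(4J)-1})$ points $\h l$.

For $\xi\le c/\Lambda_1$ we have $a\gtrsim\xi$. So the cores lie in $\{\xi\ge c/\Lambda_1\}$, where the error in \eqref{nu} is at most $\h^{1-o(1)}$. On all branches, the error in \eqref{nu} is $o(a)$ outside the cores.

\emph{Step 1: choice of $s$.} Let $\beta=\frac1{10}\min(\eta,J^{-1},0.02)$, with $\eta$ from \eqref{HH0}, and let $l_1=\lceil\h^{-3\beta}\rceil$. Mark the sectors $l_1$ and $l_1+1$ and, for every $k\le\Lambda_1$, the first $k$ sectors of every core. There are $O(\Lambda_1^3)$ marked sectors.

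In a given sector, $H_0-\phi_s$ has $\prec1$ levels of size $\prec\h$. By \eqref{phis}, \eqref{q1} and \eqref{q2}, their derivatives in $s$ satisfy $\frac13\langle\psi,(x\cdot\nabla u)\psi\rangle\le-|\log\h|^{-C}$. So the set of $s$ for which one of them is within $y\h$ of $\h\cT(\h l)^{-1}\Z$ has measure $\prec y\h$. We take $y=\h^\beta$ for the marked sectors and $y=\h^{4\beta}$ for $l<l_1$. The excluded set has measure $o(\h)$, and we fix $s$ outside it. By \eqref{HH0},
\[
\dist(\nu_l,\Z)\gtrsim\h^\beta\quad\text{for marked }l,\qquad|\eps_l|\gtrsim\h^{1+4\beta}\quad\text{for }l<l_1 .
\]

\emph{Step 2: low sectors and cores.} Sum \eqref{nu} with $k=2$ from $l_1$ or $l_1+1$ up to $l\le\h^{-0.49}$. As $2\Theta(\xi)=1+O(\xi)$, the total drift modulo $1$ is $O(\h^{0.02}+\h^{3\beta-o(1)})=o(\h^\beta)$. Along a residue class modulo $k$ in a core, the drift is $O(\h^{1/(2J)})=o(\h^\beta)$. Thus $|\eps_l|\gtrsim\h^{1+4\beta}$ in all these sectors, which proves $(i)$. They enter the count in $(ii)$ only if $t\gtrsim\h^{1+4\beta}$. In that case their total number $O(\h^{-0.49}+\Lambda_1\h^{3/(4J)-1})$ is within the stated bound.

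\emph{Step 3: the other sectors.} Put $y=t/\h$. If $l$ is counted, then $|\nu_l|+|\nu_{l+k}|\lesssim y$, so $a(\h l)\lesssim y$ by \eqref{nu}. Consider the part of a branch where $a_0\le a\le2a_0$, with $\h^{1-1/(4J)}\le a_0\lesssim y$. Along a residue class modulo $k$, $\nu_l$ moves around $\R/\Z$ in a fixed direction, in $O(a_0^{1/J}/\h)$ steps of size $\asymp a_0$. It comes within $O(y)$ of $0$ at most $C(1+a_0^{1+1/J}/\h)\,y/a_0$ times. Summing over dyadic $a_0$, residue classes and branches proves $(ii)$.
\end{proof}

We fix this $s$. Call a real function $\phi$ \emph{admissible} if it contains only spherical harmonics of degrees $1\le L\le\Lambda_1$ and $\|\phi\|_\Lip\le\Lambda_1^2$. Let $\phi^{\rm diag}$ be the part of the multiplication operator $\phi$ that preserves each sector, and let $Z=\phi-\phi^{\rm diag}$.

\begin{lemma}\label{nonres}
If $\phi$ is admissible, $0<t\le\h\Lambda_5^{-1/2}$ and $\cN(t)\lesssim t$, then $\|\Pi_tZ\Pi_t\|_{(1)}\le t/\Lambda_3$.
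\end{lemma}

\begin{proof}
The operator $Z$ only connects sectors $l\neq\tilde l$ with $|l-\tilde l|\le\Lambda_1$. Each sector has $\prec1$ levels in $[-t,t]$, and by \eqref{q1} it has none unless $\h l\le\xi_*+o(1)$. By Lemma \ref{avoid}$(ii)$, the pairs with $\h\min(l,\tilde l)\le\xi_*-\Lambda_4^{-1}$ contribute at most $\Lambda_1^C\Lambda_5^{-1/(2J)}t$.

The remaining shells belong to nearly circular orbits. For their eigenfunctions, \eqref{q1} and Lemma \ref{orb} give
\begin{equation}\label{circ}
\int\min(|r-r_*|^2,1)|\psi|^2\lesssim\Lambda_4^{-1}.
\end{equation}
For two of them, \eqref{KG} and the Wronskian identity give
\[
\Big|\int\Big(2U\frac{\tilde\eps-\eps}\h-\frac{\h(\tilde l-l)(\tilde l+l+1)}{r^2}\Big)y\tilde y\,dr\Big|\le\h^{1-o(1)}.
\]
At $r_*$ the bracket has modulus $\gtrsim1$. By \eqref{circ}, and \eqref{forb} near the origin, the overlap of the radial eigenfunctions is $O(\Lambda_1^C\Lambda_4^{-1/2})$. Replacing $r$ by $r_*$ in $\phi$, we see that the block of $Z$ between the two shells has norm $O(\Lambda_1^C\Lambda_4^{-1/2})$. All these blocks together contribute at most $\Lambda_1^C\Lambda_4^{-1/2}\cN(t)$.
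\end{proof}

\section{Closed shells: Proof of Theorem \ref{main}}\label{s5}

Let $\varphi=g(\sigma-\sigma^\circ)*|x|^{-1}$ be the non-radial part of the potential of the minimizer, and let
\[
w=\|\nabla\varphi\|_2,\qquad Q=\gamma-P,\qquad t_0=\h^{2.53}.
\]
By Proposition \ref{apriori}, $w\lesssim\h^{1+\eta}$ and $\varphi$ is orthogonal in $\dot H^1$ to the $\partial_iV_0$. We shall prove that $w=0$.

\subsection{Consequences of minimality}
Apply \eqref{q3} on $\{|H|\le\h\}$ and Kato's inequality on the complement. This gives $\h^3|x-y|^{-1}\lesssim\h^{2.54}+\h|H|$, uniformly in $y$. By \eqref{Q2}, every HFB state $(\gamma',\alpha')$ then satisfies
\begin{equation}\label{X}
\h^6\big(\Ex(\gamma'-P)+\Ex(\alpha')\big)\lesssim\cX(\gamma'):=\h^{2.54}\tr(\gamma'-P)^{\rm d}+\h\,\fe(\gamma').
\end{equation}

We expand $\cF_s$ around $\gs$. For the minimizer, the terms linear in $\gamma-\gs$ vanish by invariance, so
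\[
\cF_s(\gamma,\alpha)\ge\cF_s(\gs,0)-\frac{w^2}{8\pi g}-C\h^6\Ex(\alpha).
\]
Now let $0\le\gamma'\le1$ and $\sigma'=\h^3(\rho_{\gamma'}-\rho_{\gs})$, with $\|\sigma'\|_*=o(1)$. Since $\cB\asymp\|\cdot\|_*^2$ and $\h^6\Ex(\gs)\lesssim\h^2$,
\[
\cF_s(\gamma',0)\le\cF_s(\gs,0)+\tr H(\gamma'-\gs)-(1-o(1))\cB(\sigma')+C\h^6\Ex(\gamma'-\gs).
\]
We have $\fe(\gs)=\fe(\gamma)$, and $\Ex(\gs-P)\le\Ex(Q)$ by convexity. Minimality and \eqref{X} therefore give
\begin{equation}\label{basic}
\fe(\gamma)+(1-o(1))\cB(\sigma')\le\fe(\gamma')+\frac{w^2}{8\pi g}+C\cX(\gamma)+C\cX(\gamma').
\end{equation}

\begin{lemma}\label{dens}
We have $\fe(\gamma)\lesssim w^2$, and $\cN(t)\lesssim t$ for all $t\ge w$. Every $\gamma'$ satisfies $\cX(\gamma')\lesssim\h^{0.01}(w^2+\fe(\gamma'))$. If $w\le t_0$, then $|H|\ge t_0$.
\end{lemma}

\begin{proof}
For $t\ge\h|\log\h|^C$, the bound on $\cN$ follows from \eqref{HH0}. For $t_0\le t\prec\h$, add the inequalities \eqref{basic} for $\gamma'=\1(H\le t)$ and $\gamma'=\1(H<-t)$. They apply by \eqref{e2} and Daubechies' inequality. The traces of these two states differ by $\cN(t)$, and their energies $\fe$ add up to at most $t\cN(t)$. Using \eqref{Q2} to bound $\cX$, we get
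\[
\fe(\gamma)+\cN(t)^2\lesssim t\cN(t)+w^2 .
\]
So $\cN(t)\lesssim t+w$ and $\fe(\gamma)\lesssim t^2+w^2$. If $w>t_0$, all claims follow, using $t=w$ in \eqref{Q2}.

If $w\le t_0$, then $[-t_0,t_0]$ contains $O(\h^{-0.47})$ states. A shell in this interval would have $l\lesssim\h^{-0.47}$, which Lemma \ref{avoid}$(i)$ excludes. Hence $\cN(t_0)=0$ and $\cX\lesssim\h^{0.01}\fe$. Now \eqref{basic} with $\gamma'=P$ gives $\fe(\gamma)\lesssim w^2$.
\end{proof}

Until the last paragraph of this section we assume that $w>0$. Lemma \ref{exc} then applies to $H$, with $j_*\lesssim|\log\h|$ in both cases of Lemma \ref{dens}. Let $\varphi^\flat$ be the orthogonal projection of $\varphi$ onto frequencies at most $\Lambda_1$ and spherical harmonics of degree at most $\Lambda_1$. By Bernstein's inequality, $\varphi^\flat/w$ is admissible.

\begin{lemma}\label{high}
We have $\tr(\varphi-\varphi^\flat)Q=o(w^2)$.
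\end{lemma}

\begin{proof}
Let $\chi=(\varphi-\varphi^\flat)/w$. By \eqref{e2} it is enough to prove that $\|\Pi_t\chi\Pi_t\|_{(2)}^2\lesssim\Lambda_1^{-c}t$ for $t\ge w$, and that $\|\chi\Pi_t\|_{(2)}^2\lesssim\Lambda_1^{-c}t$ for $t\asymp1$.

The density of $\Pi_t$ is radial, so only the spherical mean $M(r)$ of $\chi^2$ enters $\|\chi\Pi_t\|_{(2)}$. The function $\chi$ is a sum $\chi'+\chi''$ of two functions bounded in $\dot H^1$, with $\|\chi'\|_2+\|\chi''/r\|_2\lesssim\Lambda_1^{-1}$. Integrating from $r$ to $\infty$ gives
\[
M(r)\lesssim r^{-1},\qquad M(r)\lesssim\Lambda_1^{-1}(r^{-2}+r^{-1}).
\]
Let $d=\Lambda_1^{-1/4}$. The second bound and $\cN(t)\lesssim t$ settle the part of $\chi$ in $\{r\ge d\}$.

Consider the part in $B_d$. If $t\le\h d^{-1/8}$, then \eqref{q2} gives $\|\Pi_t\1_{B_d}\|^2\lesssim d^{3/4}$ and $\tr(r^{-1}\Pi_t)\prec d^{-1/4}t$. So $\|\Pi_t\1_{B_d}\chi\Pi_t\|_{(2)}^2\prec d^{1/2}t$.

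If $t\ge\h d^{-1/8}$, then $\|(H_0+it)\Pi_t\|\lesssim t$. By Proposition \ref{weyl}$(i)$, $\h^3\rho_{\Pi'\Pi_t\Pi'}\lesssim t$. By \eqref{HH0}, each normalized eigenfunction in the range of $\Pi_t$ satisfies $\|K(1-\Pi')\psi\|_2\prec\h$, and so $\|r^{-1}(1-\Pi')\psi\|_2\prec1$. Therefore $\|\1_{B_d}\chi\Pi_t\|_{(2)}^2\lesssim\tr(\1_{B_d}r^{-1}\Pi_t)\prec d\,t$.
\end{proof}

\subsection{Comparison with radial potentials}
At the scale $w$ we cannot compute $\cR_H$, because it depends on the individual shells. The next proposition shows that this dependence cancels against that of the radial potentials $\phi_\omega$.

\begin{prop}\label{comp}
Uniformly for admissible $\phi$,
\[
\cR_H(w\phi)-\av\cR_H(w\phi_\omega)=\frac{w^2}2\int\varrho'\big(\phi^2-\av\phi_\omega^2\big)+o(w^2).
\]
\end{prop}

\begin{proof}
Let $t_1=\h/\Lambda_5\ge w$. We show that there is a number $S$, independent of $t$, such that
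\begin{equation}\label{S}
\cR_H(t\phi)-\av\cR_H(t\phi_\omega)=t^2(S+o(1))\qquad\text{for }w\le t\le t_1 .
\end{equation}
We then compute $S$ at $t=t_1$.

\emph{Step 1: the part of $\phi$ that changes $l$.} Fix an even $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $E=\Lambda_2t$ and $\mathsf L=[H,\cdot\,]$, and put
\[
Z_E=\vartheta(\mathsf L/E)Z,\qquad A_E=\frac{1-\vartheta(\mathsf L/E)}{\mathsf L}Z,\qquad S_E=-\frac12\tr A_E[Z,P].
\]
The operators $Z_E$ and $A_E$ are averages of $e^{i\tau'H}Ze^{-i\tau'H}$ against integrable functions of $\tau'$. So $\|Z_E\|+E\|A_E\|\lesssim\|Z\|$, and $Z=Z_E+[H,A_E]$.

For $0\le\theta\le1$ let $Y=t\phi^{\rm diag}+\theta tZ$ and $Q'=\1(H-Y<0)-P$. By \eqref{e4}, $\|Q'\|_{(1)}\le\Lambda_1^Ct$ and $\tr HQ'\le\Lambda_1^Ct^2$. Since $[H,Q']=[Y,P]+[Y,Q']$, and $A_E$ has no part that preserves the sectors,
\[
\tr[H,A_E]Q'=2\theta tS_E+O(\Lambda_1^Ct/\Lambda_2).
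\]
By Lemma \ref{nonres}, $\|\Pi_{3E}Z_E\Pi_{3E}\|_{(1)}\lesssim\Lambda_2t/\Lambda_3$. The rest of $Z_E$ only connects energies of the same sign and of modulus at least $2E$. By \eqref{Q2}, its trace against $Q'$ is $O(\|Z\|E^{-1}\tr HQ')=O(\Lambda_1^Ct/\Lambda_2)$. Thus $\tr ZQ'=2\theta tS_E+o(t)$, and integration in $\theta$ gives
\[
\cR_H(t\phi)-\cR_H(t\phi^{\rm diag})=t^2(S_E+o(1)).
\]

If $E\le E'\le2E$, then $S_E-S_{E'}$ involves only pairs of energies of opposite signs at a distance between $E/2$ and $2E$. So
\[
|S_E-S_{E'}|\lesssim E^{-1}\|\Pi_{2E}Z\Pi_{2E}\|_{(2)}^2\lesssim\Lambda_1^2/\Lambda_3 .
\]
By Lemma \ref{dens}, only $O(|\log\h|)$ dyadic values of $E$ contribute. Hence $S_E$ is independent of $t$ up to $o(1)$.

\emph{Step 2: the part of $\phi$ that preserves $l$.} In the sectors $l\le\h^{-1/4}$ we have $|H|\ge\h^{1.1}$, and there are $O(\h^{-3/2})$ states below $c$. By \eqref{Q2}, these sectors contribute $O(\h^{3-1.5-1.1}\|Y\|^2)$ to $\cR_H(Y)$, for any small $Y$ that preserves the sectors. We may therefore ignore them.

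In a sector $l>\h^{-1/4}$, let $|\omega\rangle$ be the rotations of the spherical harmonic $Y_{ll}$. The operator $\phi^{\rm diag}$ has the lower symbol $\phi^-_\omega(r)=\langle\omega|\phi(r\,\cdot)|\omega\rangle$. It also has an upper symbol $\phi^+_\omega(r)$, defined by $\phi^{\rm diag}=(2l+1)\av\phi^+_\omega\,|\omega\rangle\langle\omega|$. Since $H$ acts only on the radial variable, the Berezin--Lieb inequalities give, within this sector,
\[
\av\tr(H-t\phi^-_\omega)_-\le\tr(H-t\phi^{\rm diag})_-\le\av\tr(H-t\phi^+_\omega)_- .
\]
Both symbols arise from $\phi(r\omega)$ by multiplying each degree $L$ by a constant. Now $|Y_{ll}|^2$ concentrates within $l^{-1/2}$ of the equator, and $|\langle\omega|\omega'\rangle|^2$ concentrates within $l^{-1/2}$ of $\omega=\omega'$. So both constants are $P_L(0)+O(\Lambda_1^Cl^{-1/2})$, and $\|\phi_\omega^\pm-\phi_\omega\|_\infty\le\h^{1/10}$. The terms $\tr PY$ in \eqref{R} vanish on average. By \eqref{e4} we obtain $\cR_H(t\phi^{\rm diag})=\av\cR_H(t\phi_\omega)+o(t^2)$. This proves \eqref{S}.

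\emph{Step 3: the value of $S$.} Write $H=H_0-\phi_s-Y'$, where $\pm Y'\lesssim\h^{1+\eta}K$ by \eqref{HH0}. Let $Y$ be $0$, $t_1\phi$ or $t_1\phi_\omega$. By \eqref{e4} for $H_0$,
\[
|\cR_{H_0}(\phi_s+Y+Y')-\cR_{H_0}(\phi_s+Y)|\prec\h^{2+\eta}.
\]
Proposition \ref{weyl}$(ii)$ now gives
\[
\cR_H(Y)=\frac12\int\varrho'Y^2+\int\big(\varrho'\phi_s+\h^3\rho_{P_0}-\h^3\rho_P\big)Y+o(t_1^2).
\]
The bracket is radial. So the linear term vanishes for $Y=t_1\phi$, and it vanishes on average for $Y=t_1\phi_\omega$. Hence $S=\frac12\int\varrho'(\phi^2-\av\phi_\omega^2)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $w>0$, and write $\psi_\omega=(\varphi^\flat)_\omega$. We insert the radial state $\gamma'=\1(H-\psi_\omega<0)$ in \eqref{basic}. By \eqref{e4} and Lemma \ref{dens}, the terms $\cX$ are $o(w^2)$. Moreover
\[
\fe(\gamma')=\int\psi_\omega\sigma'+\tr\psi_\omega(\gs-P)-\cR_H(\psi_\omega).
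\]
We use Lemma \ref{stab}$(i)$ and average over $\omega$. As $\av\psi_\omega=0$ and $g=\tau+o(1)$, this gives
\begin{equation}\label{f1}
\fe(\gamma)+\av\cR_H(\psi_\omega)\le\frac{w^2}{8\pi\tau}+\av\cB^*(\psi_\omega)+o(w^2).
\end{equation}
On the other hand, $\tr\varphi Q=w^2/(4\pi g)$. Lemma \ref{high} and the variational characterization of $\cR_H$ give
\begin{equation}\label{f2}
\frac{w^2}{4\pi\tau}\le\fe(\gamma)+\cR_H(\varphi^\flat)+o(w^2).
\end{equation}
Adding \eqref{f1} and \eqref{f2} and using Proposition \ref{comp}, we arrive at
\[
\|\nabla(\varphi-\varphi^\flat)\|_2^2+\fq(\varphi^\flat)-\av\big(\fq(\psi_\omega)+15\|\psi_\omega/r\|_2^2\big)\le o(w^2).
\]
The scalar products of $\varphi^\flat$ with the $\partial_iV_0$ are $o(w)$. So the left side is at least $cw^2$ by Lemma \ref{stab}$(iii)$. For small $\h$ this is a contradiction.

Hence $w=0$. By Lemma \ref{dens}, $|H|\ge\h^{2.53}$ and $\fe(\gamma)=0$. Then \eqref{Q2} forces $Q=0$ and $\alpha=0$. Thus $\gamma=\1(H<0)$ is a projection that commutes with rotations and spin unitaries, and $N$ is an integer. Also $\gamma=\gs$, so $H=H_\gamma-\mu$ with $\mu=\mu_0+o(1)<0$. Finally $|N/\lambda_0-1|\prec\h$ by Proposition \ref{apriori}, and $\h^{2.53}\ge N^{-0.85}$. This completes the proof. \qed

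\appendix

\section{Proof of Proposition \ref{quasi}}\label{appA}

Let $\chi$ be a cutoff supported where $u+E\le-c$. From $c\|\chi\psi\|_2^2\le\langle\chi\psi,(H_0-E)\chi\psi\rangle$ we get
\begin{equation}\label{loc}
\|\chi\psi\|_2\lesssim\|(H_0-E)\psi\|_2+\h\|\psi\|_2 .
\end{equation}
We also have the identity
\begin{equation}\label{sq}
p^2+1-U^2=(K+U)H_0+[K,U]=(H_0+2U)H_0+[K,U].
\end{equation}
Together with the spectral theorem, these bound the first three terms in \eqref{q1}. By Hardy's inequality, $(1-\Pi')\psi$ satisfies \eqref{q2} and \eqref{q3}. So we may assume that $(p^2-W)\psi=\h f$ with $\|\psi\|_2+\|f\|_2\le1$. For a real function $a$, the Morawetz identity reads
\begin{equation}\label{mor}
2\h^2\!\int\nabla\overline\psi\cdot(\nabla^2a)\nabla\psi-\frac{\h^2}2\!\int|\psi|^2\Delta^2a+\int|\psi|^2\nabla a\cdot\nabla W=\h\operatorname{Re}\!\int\overline f\,(2\nabla a\cdot\nabla\psi+\psi\Delta a).
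\end{equation}

\emph{Step 1: the interior.} Take $a=(|x-y|^2+d^2)^{1/2}$. Then $\nabla^2a\ge d^2a^{-3}$ and $-\Delta^2a=15d^4a^{-7}$. By Hardy's inequality the right side of \eqref{mor} is bounded, so
\begin{equation}\label{MC}
\frac1d\int_{B_d(y)}|\h\nabla\psi|^2+\frac{\h^2}{d^3}\int_{B_d(y)}|\psi|^2\lesssim1 .
\end{equation}
In particular $\|\psi\|_\infty\lesssim\h^{-1}$, which completes \eqref{q1}. Note that \eqref{sq} and \eqref{MC} only require a bounded Lipschitz potential.

Suppose $W\ge c$ on $B_{2d}(y)$. Testing the equation against $\psi$ times a cutoff gives $\int_{B_d(y)}|\psi|^2\lesssim d$ for $d\ge\h$. For $d\le\h$ this follows from \eqref{MC}. This proves \eqref{q2}.

\emph{Step 2: the surface.} Let $t=r-R$, $\delta=\h^{0.66}$ and $\beta=0.49$. Let $b=(t^2+\delta^2)^{-\beta/2}$, smoothly cut off to a small fixed range $|t|\le t_*$, and take $\nabla a=-b\,x/r$. Up to bounded terms, $\|\nabla^2a\|\le b_1:=(\beta(t^2+\delta^2)^{-1/2}+C)b$ and $\h^2(|\Delta^2a|+|\Delta b_1|)=o(b)$. Also $\h b_1\lesssim1$. For any weight $\chi$ the equation gives
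\[
\int\chi|\h\nabla\psi|^2=\int\big(\chi W+\tfrac12\h^2\Delta\chi\big)|\psi|^2+\h\operatorname{Re}\int\chi\overline f\psi .
\]
With $\chi=b^2$ this shows that the right side of \eqref{mor} is bounded. With $\chi=b_1$ it turns \eqref{mor} into
\[
\big(1-2\beta-Ct_*-o(1)\big)|W'(R)|\int b|\psi|^2\lesssim1 .
\]
Combining this with Step 1 and \eqref{loc}, we get $\int_{B_d(y)}|\psi|^2\lesssim\min(\h^{-2}d^3,(d+\delta)^\beta)$ for all $y$ and $d$. Summation over dyadic $d$ bounds the left side of \eqref{q3} by $C\h^{-2/3}\delta^{2\beta/3}\lesssim\h^{-0.455}$.

\emph{Step 3: counting levels.} Negative-energy states, and states below $c$, have bounded momentum and are localized in a fixed ball. Neumann bracketing gives $O(\h^{-1})$ such levels per sector.

In the variable $\log r$, the radial equation of $p^2-W-E$ becomes $\h^2Y''+r^2(W_\xi+E)Y=0$, with $\xi=\h(l+\frac12)$. For small $E$ the coefficient is unimodal where it is positive. On the set where it exceeds $\h^{10}$, the Pr\"ufer angle differs from the WKB phase by at most the variation of the logarithm of the coefficient. Elsewhere a solution has $O(1)$ zeros, by Sturm comparison. So $p^2-W$ has
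\[
\frac1{\pi\h}\int(W_\xi+E)_+^{1/2}dr+O(|\log\h|)
\]
levels below $E$. By the factorization \eqref{fact} for $W+E$, the $E$-derivative of the integral is $\asymp1$ wherever the integral is nonzero. This proves the last two assertions of the proposition for $p^2-W$.

The upper bound passes to $H_0$, because by \eqref{q1} we have $\|(p^2-W)\psi\|_2\lesssim t\|\psi\|_2$ on $\{|H_0|\le t\}$. Conversely, take an eigenfunction of $p^2-W$ with eigenvalue $\prec\h$, and cut it off to a neighborhood of $\overline{B_R}$, where $U>0$. By \eqref{sq} with $U$ replaced by $U_+$, and since $K+U_+\ge1$, the result is a quasimode of $H_0$ with error $\prec\h$. \qed

\section{Proof of Proposition \ref{weyl}}\label{appB}

\subsection{Proof of $(i)$}
We may take $q=1$. Let $H=H_0-\phi$. We estimate the density at a point, which we take as the origin. Let $u_0$ be the value of $u+\phi$ there, let $H_1=T-u_0$, and let $\delta$ be the Dirac mass. Let $M$ be $\h^3$ times the spectral measure of $\delta$ for $H$.

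By \eqref{sq} and \eqref{MC}, $\|\psi\|_\infty\lesssim\h^{-1}\|\psi\|_2$ on $\{|H-E|\le\h\}$ for bounded $E$. So $M([E,E+\h])\lesssim\h$, which is the first claim. It also gives the second claim when $|u_0|\le\h$. For $a\in C_c^\infty$ and bounded $z$, it implies
\begin{equation}\label{res}
\|(H-z)^{-1}a(p)\delta\|_2^2\lesssim\h^{-3}\frac{|\operatorname{Im}z|+\h}{|\operatorname{Im}z|^2}.
\end{equation}
Since $|H-H_1|\lesssim|x|$ and $x=i\h\nabla_p$, the resolvent identity and the Helffer--Sj\"ostrand formula give
\begin{equation}\label{froz}
\|(G(H)-G(H_1))a(p)\delta\|_2\lesssim\h^{-1/2}
\end{equation}
for fixed $G\in C_c^\infty$, when $a\in C_c^\infty$ or $a=1$.

If $u_0<0$, then $P=\1(H<0)$ satisfies $P\delta=\int_0^\infty Pe^{tH}(H_1-H)e^{-tH_1}\delta\,dt$. Since $\||x|e^{-tT}\delta\|_2\lesssim\h^{-1/2}(t^{-1/2}+t^{-1/4})$, we get $\h^3\|P\delta\|_2^2\lesssim\h^2|u_0|^{-3/2}$. This suffices for $u_0\le-\h$.

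Let $u_0\ge\h$. Let $F$ pass smoothly from $1$ to $0$ on $[0,\h]$, and fix a bump $G\ge0$ supported in $(1,2)$. Choose $k=O(1)$ so that $\int(F-kG)(E)\,\varrho'(E+u_0)\,dE=0$. Put $f=\frac13$ for $E\le0$, cut off below the spectrum, and
\[
f(E)=\frac1{3\varrho(E+u_0)}\int_{-u_0}^E(F-kG)(E')\,\varrho'(E'+u_0)\,dE'\qquad\text{for }E\ge0 .
\]
With $b(t)=3\varrho(t)/\varrho'(t)=t(t+2)/(t+1)$ we have, on the spectrum,
\[
3f+b(E+u_0)f'=F-kG,\qquad|f^{(j)}(E)|\lesssim u_0^{-1}(|E|+\h)^{1-j}\quad(j\ge1).
\]
So $f$ has an almost analytic extension whose $\bar\partial$-derivative is bounded by $Cu_0^{-1}|\operatorname{Im}z|^3(|\operatorname{Re}z|+\h)^{-3}$ and is supported in a bounded part of $\{|\operatorname{Im}z|\lesssim|\operatorname{Re}z|+\h\}$, apart from a term that comes from a fixed smooth function.

Let $\mathsf v=p/K$. Then $[x_j,H]=i\h\mathsf v_j$ and $\|[\mathsf v_j,H]\|\lesssim\h$. The Helffer--Sj\"ostrand formula expresses $[x_j,f(H)]-i\h\mathsf v_jf'(H)$ as an integral of $\h(H-z)^{-1}[\mathsf v_j,H](H-z)^{-2}$. By \eqref{res}, its matrix elements between vectors $a(p)\delta$ are $O(\h^{-1}|\log\h|/u_0)$.

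We take the matrix element between $p_j\zeta$ and $\zeta$, where $\zeta=\chi(H_1)\delta$ and $\chi\in C_c^\infty$ equals $1$ on a large interval, and we sum over $j$. We have $\sum_jx_jp_j\zeta=3i\h\zeta$ and $x_j\zeta=0$, up to terms containing $\chi'(H_1)$. By \eqref{froz}, these terms are $O(\h^{1/2})$ after applying $f(H)$. Also $p\cdot\mathsf v=b(H_1+u_0)$. Using \eqref{froz} again, we obtain
\[
\int(F-kG)\,dM=\int\big(3f+b(E+u_0)f'\big)dM=O(\h|\log\h|/u_0).
\]
By \eqref{froz}, $\int G\,dM=\int G\varrho'(E+u_0)\,dE+O(\h)$. The pointwise bound follows.

If $\|\phi\|_\Lip\le c$, then $\{|u+\phi|\le y\}$ has volume $O(y)$ for small $y$. Outside a fixed ball the mass is $O(\h^2)$, by \eqref{loc} applied to each eigenfunction. This gives the $L^1$ bound. \qed

\subsection{Proof of $(ii)$}
Let $\Lambda=\h^{-\eta_0}$, where $\eta_0>0$ is small compared with the exponents $C$ below. By \eqref{R} and $(i)$, the error in $(ii)$ is $O(w\h|\log\h|^C+w^{5/2})$. This suffices for $w\ge\Lambda\h$. So let $w\le\Lambda\h$, $H=H_0-\theta\phi$ with $0\le\theta\le1$, and $\|\chi\|_\Lip\le1$. Put $t=\Lambda^2\h$.

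\emph{Step 1.} We claim that if $G$ is supported in $[-2t,2t]$ and $|G^{(j)}|\lesssim(\Lambda/\h)^j$ for all $j\ge0$, then
\begin{equation}\label{DG}
|\tr\chi G(H)|\lesssim\Big|\int G\Big|+\frac\h\Lambda .
\end{equation}

Call $\xi\in[d,\xi_*-d]$ \emph{good} if $\dist(j\Theta(\xi),\Z)\ge d$ for $1\le j\le\Lambda^3$. Call the other points of $[0,\xi_*+d]$ \emph{bad}. By Lemma \ref{orb} we can choose $d=\Lambda^{-C}$ so that the bad set has measure at most $\Lambda^{-8}$. It consists of $O(\Lambda^6)$ intervals.

Let $\Phi_s$ be the Hamiltonian flow of $T(p)-u(x)$; here $s$ denotes time. Consider the points of zero energy with good angular momentum, and let $\Omega$ be their $\Lambda^{-C}$-neighborhood, with $C$ large. Orbits from $\Omega$ stay at distance $\gtrsim d^2$ from the surface, in the region where $u$ is smooth. Each is periodic in $r$ and is rotated in its plane by a fixed angle after each period. The period and the angle are integrals of the form treated in Lemma \ref{orb}, so their derivatives of any fixed order are bounded by powers of $d^{-1}$. Consequently, on $\Omega$ the derivatives of $\Phi_s$ of any fixed order are $O(\Lambda^C)$ for $|s|\le\Lambda^2$. By the definition of good points,
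\[
|\Phi_s(z)-z|\ge\Lambda^{-C}\qquad\text{for }z\in\Omega,\quad\Lambda^{-5}\le|s|\le\Lambda^2 .
\]

Choose $O(\Lambda^C)$ real symbols $a_i$ supported in $\Omega$, with $\sum a_i^2\le1$, and with $\sum a_i^2=1$ on the neighborhood of half the size. We take their supports so small that $a_i\cdot(a_i\circ\Phi_s)=0$ for the above times, while their derivatives of any fixed order are $O(\Lambda^C)$. Let $\Op$ be the Weyl quantization \cite{Zw}, $A_i=\Op(a_i)$ and $A=\sum A_i^2$.

For $a=a_i\circ\Phi_s$ we have $[H,\Op(a)]=-i\h\Op(\{T-u,a\})+O(\h^2\Lambda^C)$. For the potential this follows from Taylor's formula in the integral kernel, since $\|\nabla^2u\|_\infty\lesssim1$ and $\|\nabla\phi\|_\infty\le\Lambda\h$. Egorov's argument then gives
\begin{equation}\label{ego}
\|A_i\chi e^{isH/\h}A_i\|\le\h\Lambda^C\qquad\text{for }\Lambda^{-5}\le|s|\le\Lambda^2 .
\end{equation}

Let $\Pi=\1(|H|\le2t)$, so that $\tr\Pi\lesssim t$ and $\|(H_0+it)\Pi\|\lesssim t$. Let $\1_{\rm bad}$ project onto the sectors for which $\h l$ is bad. The level count in Proposition \ref{quasi} gives $\|\1_{\rm bad}\Pi\|_{(2)}^2\prec\Lambda^{-8}t$. The symbol of $1-A$ vanishes near the points of zero energy with good angular momentum. So ellipticity gives $\|(1-A)(1-\1_{\rm bad})\Pi\|\lesssim\h^c\Lambda^C$; for this estimate one mollifies $u$ at a scale $\h^c$. By the Cauchy--Schwarz inequality,
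\[
|\tr\chi G(H)(1-A)|\prec\Lambda^{-4}t=\h/\Lambda^2 .
\]

Write $G=G_1+G_2$, where $G_1$ is the convolution of $G$ with a Schwartz mollifier of width $\Lambda^5\h$. We choose the mollifier so that the Fourier representation of $G_2(H)$ involves only times $|s|\ge\Lambda^{-5}$. For every $k$,
\[
|G_1(E)|\lesssim\Big(\frac{|\int G|}{\Lambda^5\h}+\Lambda^{-6}\Big)\Big(1+\frac{|E|}{\Lambda^5\h}\Big)^{-k}.
\]
We restrict both $G_1$ and $G_2$ to $|E|\le\Lambda^6\h$. This leaves their sum unchanged and changes each by $O(\h^\infty)$. The contribution of $G_1$ to $\tr\chi G(H)A$ then obeys \eqref{DG}. In $G_2(H)$ the times $|s|\ge\Lambda^2$ contribute $O(\h^\infty)$. By \eqref{ego}, each $A_i\chi G_2(H)A_i$ has norm at most $\h\Lambda^C$, and its rank is $O(\Lambda^6\h^{-2})$. So $G_2$ contributes $O(\h^2\Lambda^C)$. This proves \eqref{DG}.

\emph{Step 2.} Let $f$ pass smoothly from $1$ to $0$ on $[-t,t]$, with $f(E)+f(-E)=1$. The function $\1_{(-\infty,0)}-f$ is odd away from $0$. It differs from an odd function $G$ as in Step 1 by at most a bump of width $\h/\Lambda$. We apply \eqref{DG} to $G$, and to the bump with $\chi=1$. This gives
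\begin{equation}\label{taub}
\tr\chi\big(\1(H<0)-f(H)\big)=O(\h/\Lambda).
\end{equation}

The derivative of $f(H)$ in $\theta$ is given by the divided difference $f[E,E']=f'(E)+(E'-E)f[E,E,E']$. Here $|f[E,E,E']|\lesssim(t+|E|)^{-2}$, and it vanishes if $E,E'\ge t$. Since $\|[H,\phi]\|\lesssim\h w$, the Cauchy--Schwarz inequality in one of the two spectral variables yields
\[
\frac d{d\theta}\tr\chi f(H)=-\tr\chi\phi f'(H)+O(\h w/t)=\int\varrho'\chi\phi+O(w/\Lambda).
\]
In the last step we integrated by parts in the energy and used the $L^1$ bound in $(i)$. We take $\chi=\phi/w$ and combine this with \eqref{taub} and \eqref{R}. The result is $\cR_{H_0}(\phi)=\frac12\int\varrho'\phi^2+O(w^2/\Lambda)$, which proves $(ii)$. \qed

\end{document}
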